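\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Approximating Red-Blue Set Cover Below the Cube Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time $O(m^{0.295}\log k)$-approximation for Red-Blue Set Cover with $m$ sets, $n$ red elements and $k$ blue elements. The best previous ratio, due to Chlamt\'a\v{c}, Makarychev and Vakilian, was $O(m^{1/3}\log^{4/3}n\log k)$. If every set has $m^{o(1)}$ red elements, we obtain $O(m^{1/4+\eps}\log k)$ for every fixed $\eps>0$. For this class, the exponent $1/4$ is optimal under the Hypergraph Dense-vs-Random Conjecture. Both results extend to Partial Red-Blue Set Cover.

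The algorithms rest on a structural theorem that does not involve the blue elements. We construct one tree, of constant depth and polynomial size, whose subtree costs approximate the number of red elements in every union of input sets.
\end{abstract}

\section{Introduction}
This paper concerns the approximability of \emph{Red-Blue Set Cover}, a covering problem of Carr, Doddi, Konjevod and Marathe~\cite{CDKM} in which a solution pays for the unwanted elements that it covers.

\begin{definition}
An instance of Red-Blue Set Cover consists of disjoint sets $R$ and $B$, of $n$ red and $k$ blue elements, and sets $S_1,\dots,S_m\subseteq R\cup B$. A solution is a subfamily whose union contains $B$. Its cost, to be minimized, is the number of red elements in that union.

In Partial Red-Blue Set Cover, the input also specifies an integer $\hat k\le k$, and the union need only contain $\hat k$ blue elements.
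\end{definition}

\paragraph{Background.}
Red-Blue Set Cover is the depth-three case, MMSA$_3$, of Minimum Monotone Satisfying Assignment; the depth-two case is Set Cover. It shares its objective with Min $k$-Union, where a prescribed number of sets must be chosen so that their union is small. In Min $k$-Union, every chosen set contributes equally to feasibility. In Red-Blue Set Cover, a large subfamily with few red elements can be nearly useless, since its members may all cover the same blue elements. For this reason, algorithms for Min $k$-Union do not carry over directly.

\subsection{Related work}
Carr et al.~\cite{CDKM} obtained the ratio $2\sqrt m$ for instances with one blue element per set. The same exponent, with a logarithmic loss, was reached for general instances by Peleg~\cite{Peleg} and by Elkin and Peleg~\cite{EP}. The work closest to ours is that of Chlamt\'a\v{c}, Makarychev and Vakilian~\cite{CMV}, who achieved $O(m^{1/3}\log^{4/3}n\log k)$. Their algorithm pays in advance for red elements of high degree, and then rounds a linear program on the sets that contain one guessed red element. To our knowledge, this bound has not been improved. It is the latest polynomial-time bound quoted in two recent papers on parameterized versions of the problem~\cite{GLRZ,KSS}.

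Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM} gave an $O(m^{1/4+\eps})$-approximation for Min $k$-Union, building on the log-density method of Bhaskara et al.~\cite{BCCFV}. They also showed that the Hypergraph Dense-vs-Random Conjecture rules out the ratio $m^{1/4-\eps}$. A randomized reduction in~\cite{CMV} transfers this lower bound to Red-Blue Set Cover. The hard instances of~\cite{CDM} have sets of constant size (depending on $\eps$). The reduction keeps these sets as the red parts and introduces at most $m$ blue elements. Hence the lower bound already applies when every set has a constant number of red elements.

\subsection{Our Results}
Our main theorem improves the bound of~\cite{CMV} by a polynomial factor and removes its dependence on $n$.

\begin{theorem}\label{thm:main}
Red-Blue Set Cover and Partial Red-Blue Set Cover have deterministic polynomial-time $O(m^{0.295}\log k)$-approximation algorithms.
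\end{theorem}

When the sets have few red elements, we reach the conjectured lower bound.

\begin{theorem}\label{thm:small}
Fix $\eps\in(0,1]$. Both problems have deterministic polynomial-time $O(m^{1/4+\eps}r^{1/\eps}\log k)$-approximation algorithms, where $r\ge1$ bounds the number of red elements in a set.
\end{theorem}

For $r=m^{o(1)}$, rescaling $\eps$ gives the ratio $O(m^{1/4+\eps}\log k)$. By the lower bound above, the exponent $1/4$ cannot be reduced for this class, assuming that the conjecture holds for randomized algorithms. For unrestricted $r$ we do not reach $1/4$, and the gap between $0.25$ and $0.295$ remains open. The polynomials bounding our running times have very large degree, and the constants in the ratios are also very large.

Both theorems come from approximating the objective function by a tree.

\begin{definition}
A \emph{purchase tree} is a rooted tree in which every node $v$ carries a set $Q_v\subseteq R$. The root carries $\emptyset$ and has cost $0$. A node $v$ with parent $u$ satisfies $Q_v\supseteq Q_u$ and has cost $|Q_v\setminus Q_u|$. The node $v$ \emph{serves} $S_j$ if $S_j\cap R\subseteq Q_v$.

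The tree has \emph{distortion} $A$ if, for every subfamily of $S_1,\dots,S_m$, some subtree containing the root serves all its members and costs at most $A$ times the number of red elements in their union.
\end{definition}

\begin{theorem}\label{thm:tree}
In deterministic polynomial time, one can construct a purchase tree of constant depth with
\begin{enumerate}
\item[(i)] distortion $O(m^{0.295})$, or
\item[(ii)] distortion $O(m^{1/4+\eps}r^{1/\eps})$, for any fixed $\eps\in(0,1]$.
\end{enumerate}
\end{theorem}

Given this tree, we cover the blue elements by the known recursive greedy method for Steiner problems~\cite{CCC,CZ}.

The tree consists of all short chains of red sets that can be obtained by a constant number of thresholding operations. To bound its distortion, we split an arbitrary subfamily into a hierarchy of parts $P$, each inside a computable container $W$. The levels have exponents $\lambda$ increasing from $0$ to $1$. At the level with exponent $\lambda$, no simple restriction of $W$ can substantially increase $|P|/|W|^\lambda$. Each part then spends a budget proportional to $|P|$ on the most frequent red elements of $W$. If many sets still have unpaid elements at the bottom of the hierarchy, an entropy argument shows that the subfamily has more red elements than it actually does. Different red elements of the same set may be paid for at different levels.

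Several ingredients are borrowed. Paying for frequent elements appears in~\cite{CDM,CMV}. Operation~\eqref{op:weight} below is a weighted version of the caterpillar steps of~\cite{BCCFV,CDM}. The way we form the parts resembles the density-restoring partitions of G\"o\"os, Pitassi and Watson~\cite{GPW}. Our contribution is the approximation by a tree, together with its analysis across a range of exponents.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the algorithm and deduces Theorems~\ref{thm:main} and~\ref{thm:small} from Theorem~\ref{thm:tree}. Section~\ref{sec:hier} constructs the hierarchy, Section~\ref{sec:entropy} contains the entropy argument, and Section~\ref{sec:dist} proves Theorem~\ref{thm:tree}.

\section{Preliminaries}\label{sec:prelim}
We identify the sets with their indices in $J=\{1,\dots,m\}$, and assume that $m,k\ge2$ and that the instance is feasible. The optimal cost is $\opt$.

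\paragraph{Notation.}
Let $\Gamma(j)=S_j\cap R$, and let $\Gamma(P)=\bigcup_{j\in P}\Gamma(j)$ for $P\subseteq J$. The \emph{frequency} of $i\in R$ in a nonempty set $W\subseteq J$ is
\[
p_W(i)=\frac{|\{j\in W: i\in\Gamma(j)\}|}{|W|}.
\]
Double counting shows that for every $Q\subseteq R$,
\begin{equation}\label{eq:count}
\sum_{i\in R\setminus Q}p_W(i)=\frac1{|W|}\sum_{j\in W}|\Gamma(j)\setminus Q|.
\end{equation}
We write $a_+=\max\{a,0\}$. Entropy $H$ and relative entropy $\mathrm{KL}$ are taken to base $m$.

We need the easy direction of the Donsker--Varadhan formula. Let $\mu,\mu'$ be distributions on a finite set, with the support of $\mu'$ contained in that of $\mu$. If $\phi\ge0$ is positive on the support of $\mu'$, then
\begin{equation}\label{eq:dv}
\mathrm{KL}(\mu'\|\mu)\ge \E_{\mu'}[\log_m\phi]-\log_m\E_\mu[\phi].
\end{equation}
Indeed, Jensen's inequality gives $\E_{\mu'}[\log_m(\phi\mu/\mu')]\le\log_m\E_\mu[\phi]$.

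\paragraph{Parameters.}
The depth of the tree is a constant integer $T\ge2$, chosen in Section~\ref{sec:dist}. Hidden constants may depend on $T$. Put
\[
\lambda_t=t/T,\qquad M=T^2,\qquad \eta=1/M,\qquad K=(M+1)2^{M+2}.
\]
Let $C_T=2M+2$, let
\begin{equation}\label{eq:C}
C_t=(2M+2)+M(C_{t+1}+1)+C_{t+1}\qquad(0\le t<T),
\end{equation}
and let $D=C_0+1$.

\section{Approximation Algorithm for Red-Blue Set Cover}\label{sec:alg}
We first generate families $\cW_d$ of nonempty subsets of $J$ and families $\cQ_d$ of subsets of $R$. For nonempty $W,W'\subseteq J$, for $Q\subseteq R$ and for $j\in W$, define
\[
F_{W,W',Q}(j)=\sum_{i\in\Gamma(j)\setminus Q}\frac{p_{W'}(i)}{p_W(i)}.
\]
The denominators are positive because $j\in W$.

The family $\cW_0$ consists of $J$ and all singletons, and $\cQ_0=\{\emptyset\}$. Now let $W,W'$ range over $\cW_d$, let $Q$ range over $\cQ_d$, and let $a$ range over the reals. We obtain $\cW_{d+1}$ from $\cW_d$ by adding all nonempty sets of the forms
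\begin{align}
&\{j\in W:|\Gamma(j)\setminus Q|\le a\},\label{op:size}\\
&\{j\in W:F_{W,W',Q}(j)\ge a\}.\label{op:weight}
\end{align}
We obtain $\cQ_{d+1}$ from $\cQ_d$ by adding all sets
\begin{equation}\label{op:buy}
Q\cup\{i\in R:p_W(i)\ge a\}.
\end{equation}
A set has \emph{rank at most $d$} if it belongs to $\cW_d$ or $\cQ_d$.

For fixed $W,W',Q$, each operation produces at most $m+2$ distinct sets as $a$ varies, and these can be found by sorting. Thus $N_d=|\cW_d|+|\cQ_d|$ satisfies $N_{d+1}\le N_d+3(m+2)N_d^3$. Since $D$ is a constant, $\cQ_D$ can be computed in polynomial time.

The nodes of our purchase tree $\cT$ are the chains
\[
\emptyset=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_t,\qquad 0\le t\le T,\quad Q_1,\dots,Q_t\in\cQ_D.
\]
A chain carries its last set, and its parent is obtained by deleting that set. This tree has depth $T$ and polynomial size. The algorithm builds $\cT$ and applies the next lemma. The argument is standard (compare~\cite{CCC,CZ}), but we include it for completeness.

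\begin{lemma}\label{lem:greedy}
Given a purchase tree of constant depth $T$ and distortion $A$, one can find in polynomial time a solution to Partial Red-Blue Set Cover of cost at most $2^TA(1+\ln k)\opt$.
\end{lemma}
\begin{proof}
For a set $U$ of nodes, count the blue elements in the sets served by $U$, and let $f(U)$ be the minimum of this number and $\hat k$. The function $f$ is monotone, submodular and integer-valued. Relative to $U$, the \emph{gain} of a node set $Y$ is $f(U\cup Y)-f(U)$. Its \emph{price} is $\cost(Y)$ divided by its gain, or $\infty$ if the gain is zero.

The following procedure $\textsc{Find}(v,U)$ returns a subtree with top node $v$.
\begin{itemize}
\item Start with $Y=\{v\}$.
\item Call $\textsc{Find}(u,U\cup Y)$ for each child $u$ of $v$. If some result has finite price relative to $U\cup Y$, add a result of least price to $Y$ and repeat this step.
\item Among all values taken by $Y$, return one of least price relative to $U$.
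\end{itemize}
Each call has at most $k+1$ rounds, so a call at the root causes at most $(k+1)^T$ calls at any node.

We claim that if $v$ has height $h$, the returned price is at most $2^h$ times that of any subtree $Y^*$ with top node $v$. This is clear for $h=0$. Let $h\ge1$, and let $Y^*$ have gain $\gamma>0$ and cost $\cost(v)+c$. While the gain of $Y$ is below $\gamma/2$, the gain of $Y^*$ relative to $U\cup Y$ exceeds $\gamma/2$. By submodularity, one of the branches of $Y^*$ below $v$ then has price at most $2c/\gamma$ relative to $U\cup Y$. By induction, the procedure adds a subtree of price at most $2^hc/\gamma$. Therefore the first $Y$ with gain at least $\gamma/2$ has price at most $2\cost(v)/\gamma+2^hc/\gamma$, which proves the claim.

Starting from $U=\emptyset$, add $\textsc{Find}(\mathrm{root},U)$ to $U$ until $f(U)=\hat k$. An optimal solution is served by a subtree of cost at most $A\cdot\opt$. Hence each addition has price at most $2^TA\cdot\opt/(\hat k-f(U))$, and the harmonic sum gives $\cost(U)\le2^TA(1+\ln k)\opt$. Output all sets served by $U$. Their red elements lie in $\bigcup_{v\in U}Q_v$, which has size at most $\cost(U)$ because $U$ contains all ancestors of its nodes.
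\end{proof}

Thus Theorems~\ref{thm:main} and~\ref{thm:small} follow from Theorem~\ref{thm:tree}. It remains to bound the distortion of $\cT$.

\section{A Hierarchical Decomposition}\label{sec:hier}
The decomposition in this section is used only in the analysis. Each of its nodes $v$ has four labels: a part $P_v$ of the subfamily to be served, a container $W_v$, the set $Q_v$ of red elements bought so far, and a bound $\rho_v$ on the number of unpaid elements in a set. The parameter $\theta$ is the budget per set.

\begin{lemma}\label{lem:hier}
Let $\emptyset\ne P^*\subseteq J$ and $\theta>0$ satisfy $|\Gamma(P^*)|\le m\theta$. There is a rooted tree with all leaves at level $T$ and with labels $(P_v,W_v,Q_v,\rho_v)$, where $\emptyset\ne P_v\subseteq W_v\subseteq J$, such that the following holds.
\begin{enumerate}
\item[(a)] The root, at level $0$, has $P_v=P^*$ and $Q_v=\emptyset$. From parent to child, $P$, $W$ and $\rho$ can only decrease, and $Q$ can only grow. The parts of the children of an internal node $u$ are disjoint and cover at least half of $P_u$. At a leaf, $P_v=W_v$ is a singleton.
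\end{enumerate}
Moreover, each node $v$ at a level $t\ge1$, with parent $u$, has the following properties.
\begin{enumerate}
\item[(b)] $|Q_v\setminus Q_u|\le K\theta|P_v|$, and $p_{W_v}(i)<\rho_v/(\theta|P_v|)$ for every $i\in R\setminus Q_v$.
\item[(c)] $\rho_v\in\{\theta,\theta m^\eta,\theta m^{2\eta},\dots,\theta m\}$, and $|\Gamma(j)\setminus Q_v|\le\rho_v$ for every $j\in W_v$. If $\rho_v>\theta$, then $|\Gamma(j)\setminus Q_v|>m^{-\eta}\rho_v$ for every $j\in P_v$.
\item[(d)] $|P_u|/|P_v|\le K(|W_u|/|W_v|)^{\lambda_t}$.
\item[(e)] There is $d_v\le D$ such that the labels $W,Q$ of $v$, of its ancestors and of its descendants have rank at most $d_v$, and every $Z\subseteq W_v$ of rank at most $d_v+1$ satisfies
\[
\frac{|Z\cap P_v|}{|P_v|}\le Km^\eta\left(\frac{|Z|}{|W_v|}\right)^{\lambda_t}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give the root the labels $W=\{j\in J:|\Gamma(j)|\le m\theta\}$ and $\rho=m\theta$. Along each path we maintain a counter $d$ that bounds the ranks of all sets $W,Q$ encountered. At the root, $d=1$. We also maintain the invariant that $|\Gamma(j)\setminus Q|\le\rho$ for all $j\in W$.

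Let $u$ be a node at level $t-1$, where $1\le t\le T$, and put $\lambda=\lambda_t$. Let $P'$ consist of the members of $P_u$ not yet assigned to a child. While $|P'|\ge|P_u|/2$, we create another child. We start with $(P,W,Q,\rho)=(P',W_u,Q_u,\rho_u)$ and with the final counter of $u$, and run two phases.

\emph{Phase 1: choosing a container.} If $t=T$, replace both $P$ and $W$ by $\{j\}$ for some $j\in P$. If $t<T$, then as long as some $Z\subseteq W$ of rank at most $d+C_t+1$ satisfies
\begin{equation}\label{eq:violate}
\frac{|Z\cap P|}{|P|}>m^\eta\left(\frac{|Z|}{|W|}\right)^\lambda,
\end{equation}
replace $(P,W,d)$ by $(P\cap Z,Z,d+C_t+1)$. Each replacement multiplies $|P|/|W|^\lambda$ by more than $m^\eta$. This quantity lies in $[m^{-\lambda},m^{1-\lambda}]$, so there are at most $M$ replacements.

Let $(\tilde P,\tilde W,\tilde d)$ be the outcome, and put $d_v=\tilde d+C_t$ for the new child $v$. Whether or not $t=T$, no $Z\subseteq\tilde W$ of rank at most $d_v+1$ satisfies~\eqref{eq:violate} for $(\tilde P,\tilde W)$, and
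\begin{equation}\label{eq:potential}
|\tilde P|/|\tilde W|^\lambda\ge|P'|/|W_u|^\lambda.
\end{equation}

\emph{Phase 2: buying elements.} Repeat the following round.
\begin{enumerate}
\item Add to $Q$ every $i$ with $p_W(i)\ge\rho/(\theta|P|)$, and increase $d$ by $2$. If $\rho=\theta$, stop.
\item Let $Z=\{j\in W:|\Gamma(j)\setminus Q|\le m^{-\eta}\rho\}$. If $|Z\cap P|\ge|P|/2$, replace $(P,W,\rho)$ by $(P\cap Z,Z,m^{-\eta}\rho)$. Otherwise, replace $P$ by $P\setminus Z$ and stop.
\end{enumerate}
The final values are the labels of $v$. A round uses~\eqref{op:buy} and~\eqref{op:size} at most once each, so the counter remains valid. There are at most $M+1$ rounds, and each retains at least half of $P$. Hence
\begin{equation}\label{eq:loss}
|P_v|\ge2^{-M-1}|\tilde P|.
\end{equation}

Properties (a) and (c) hold by construction. By~\eqref{eq:count} and the invariant, a round adds at most $\theta|P|\le\theta|\tilde P|$ elements to $Q$. With~\eqref{eq:loss}, this gives the first half of (b). The second half follows from the last execution of step 1, after which $W$ and $\rho$ do not change and $P$ can only shrink. Property (d) follows from~\eqref{eq:potential} and~\eqref{eq:loss}, since $|P'|\ge|P_u|/2$ and $W_v\subseteq\tilde W$.

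For (e), Phase 2 at $v$ increases the counter by at most $2M+2\le C_t$, so the labels of $v$ and its ancestors have rank at most $d_v$. Phase 1 at a child $v'$ increases it by at most $M(C_{t+1}+1)$. Thus~\eqref{eq:C} gives $d_{v'}\le d_v$, and the rank bound extends to all descendants. The same computation at the root gives $d_v\le D$. Finally, if $Z\subseteq W_v$ has rank at most $d_v+1$, then
\[
\frac{|Z\cap P_v|}{|P_v|}\le2^{M+1}\frac{|Z\cap\tilde P|}{|\tilde P|}
\le Km^\eta\left(\frac{|Z|}{|\tilde W|}\right)^\lambda
\le Km^\eta\left(\frac{|Z|}{|W_v|}\right)^\lambda.\qedhere
\]
\end{proof}

Call a leaf $v$ \emph{finished} if $\rho_v=\theta$.

\begin{claim}\label{clm:progress}
If at least half of the leaves are finished, then some subtree of $\cT$ that contains the root and costs at most $TK\theta|P^*|$ serves at least $2^{-T-1}|P^*|$ members of $P^*$.
\end{claim}
\begin{proof}
Map each node of the hierarchy to the chain of labels $Q$ on its path from the root. By (a) and (e), the image is a subtree of $\cT$ containing the root. The parts at any one level are disjoint, so (b) gives the bound on the cost. By (a), there are at least $2^{-T}|P^*|$ leaves, and they correspond to distinct members of $P^*$. At a finished leaf $v$ with $W_v=\{j\}$, property (b) says that $p_{\{j\}}(i)<1$ for all $i\notin Q_v$. That is, $\Gamma(j)\subseteq Q_v$.
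\end{proof}

\section{An Entropy Bound for Unfinished Leaves}\label{sec:entropy}
Fix $\alpha\ge0$ and $P^*\subseteq J$ with $\Gamma(P^*)\neq\emptyset$. Apply Lemma~\ref{lem:hier} with
\begin{equation}\label{eq:theta}
\theta=m^\alpha|\Gamma(P^*)|/|P^*|,
\end{equation}
which satisfies $|\Gamma(P^*)|\le m\theta$. Throughout this section, we suppose that \emph{more than half of the leaves are unfinished}, and we derive upper bounds on $\alpha$. Put $\kappa=2^{-T-1}(M+1)^{-T}$. We assume that $m$ is large enough, in terms of $T$ alone, that
\begin{equation}\label{eq:large}
2K(\ln m)/\kappa\le m^\eta.
\end{equation}

Identify each leaf with its member of $P^*$. By (c), at most $(M+1)^T$ sequences of labels $\rho$ occur on paths from the root to the leaves. Hence there is a set $P^\dagger$ of at least $\kappa|P^*|$ unfinished leaves that have the same sequence $\rho_1\ge\dots\ge\rho_T>\theta$.

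Choose $\mathbf j\in P^\dagger$ uniformly at random, and let $V_t$ be the node at level $t$ on its path. Define
\[
z_t=\E\log_m|P_{V_t}|,\qquad
\nu_t=\E\log_m\frac{|W_{V_{t-1}}|}{|W_{V_t}|},\qquad
g_t=\log_m\frac{\rho_t}{\theta},
\]
where $t\ge1$ in the last two definitions. Then $z_0=\log_m|P^*|$, $z_T=0$ and $g_t\ge0$. By (a), (d) and~\eqref{eq:large},
\begin{equation}\label{eq:nu}
\nu_t\ge0,\qquad\sum_{t=1}^T\nu_t\le1,\qquad z_{t-1}-z_t\le\lambda_t\nu_t+\eta.
\end{equation}

Now fix a level $s\in\{1,\dots,T\}$. Given $\mathbf j$, let $X$ be a uniformly random element of $\Gamma(\mathbf j)\setminus Q_{V_s}$. By (c), this set has more than $m^{-\eta}\rho_s$ elements. Put
\[
x_t=\E\log_m\frac1{p_{W_{V_t}}(X)}.
\]
We have $x_t\ge0$ and $x_T=0$. In addition,
\begin{align}
x_t&\ge z_t-g_t &&(1\le t\le s),\label{eq:before}\\
x_t&\ge x_s-(\nu_{s+1}+\dots+\nu_t)&&(s<t\le T).\label{eq:after}
\end{align}
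Inequality~\eqref{eq:before} follows from (b), since $X\notin Q_{V_t}$ for $t\le s$. Inequality~\eqref{eq:after} holds because $W'\subseteq W$ implies $|W'|p_{W'}(i)\le|W|p_W(i)$.

The next lemma is the central step. If passing to a smaller container makes $X$ more frequent, then it also reveals information about $X$.

\begin{lemma}\label{lem:step}
Let $1\le t<t'\le T$ and $\bar t=\min\{t',s\}$. Then
\[
H(X\mid V_t)-H(X\mid V_{t'})\ge\lambda_t(x_t-x_{t'}-g_{\bar t}+g_s)-3\eta.
\]
\end{lemma}
\begin{proof}
Put $\lambda=\lambda_t$. Fix a pair $(v,v')$ in the support of $(V_t,V_{t'})$. Write $W=W_v$ and $W'=W_{v'}$. Let $Q$ be the red set at level $\bar t$ on the path to $v'$, and let $F=F_{W,W',Q}$. The container at level $\bar t$ of this path contains $W'$. So~\eqref{eq:count} and (c) give
\[
\frac1{|W|}\sum_{j\in W}F(j)=\sum_{i\in R\setminus Q}p_{W'}(i)\le\rho_{\bar t}.
\]
In particular $F\le m\rho_{\bar t}$. For $a>0$, the set $Z_a=\{j\in W:F(j)\ge a\rho_{\bar t}\}$ has at most $|W|/a$ members.

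The sets $W,W',Q$ have rank at most $d_v$. By~\eqref{op:weight}, the set $Z_a$ is empty or has rank at most $d_v+1$. Property (e) therefore gives $|Z_a\cap P_v|/|P_v|\le Km^\eta a^{-\lambda}$. Integrating this tail bound, we get
\begin{equation}\label{eq:moment}
\frac1{|P_v|}\sum_{j\in P_v}\left(\frac{F(j)}{\rho_{\bar t}}\right)^\lambda
\le1+\int_1^m\lambda a^{\lambda-1}\cdot Km^\eta a^{-\lambda}\,da
\le2Km^\eta\ln m.
\end{equation}

For $i\in\Gamma(W)\setminus Q$, define $\phi(i)=(p_{W'}(i)/p_W(i))^\lambda$, and let $\phi(i)=0$ for all other $i$. Conditioned on $\mathbf j=j$, where $j\in P_v\cap P^\dagger$, the variable $X$ is uniform on a subset of $\Gamma(j)$ of size more than $m^{-\eta}\rho_s$. Since $\sum_{i\in\Gamma(j)}\phi(i)^{1/\lambda}=F(j)$ and $\lambda\le1$, Jensen's inequality yields
\[
\E[\phi(X)\mid\mathbf j=j]\le\left(\frac{m^\eta F(j)}{\rho_s}\right)^\lambda.
\]
Average over $j\in P_v\cap P^\dagger$ and apply~\eqref{eq:moment} to obtain
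\begin{equation}\label{eq:phi}
\E[\phi(X)\mid V_t=v]\le\Lambda_v:=
\frac{|P_v|}{|P_v\cap P^\dagger|}\left(\frac{\rho_{\bar t}}{\rho_s}\right)^\lambda\cdot2Km^{2\eta}\ln m.
\end{equation}

Let $\mu$ and $\mu'$ be the distributions of $X$ given $V_t=v$ and given $V_{t'}=v'$, respectively. Under the latter condition, $X\in\Gamma(W')$, and $X\notin Q$ because $\bar t\le s$. Hence $\phi$ is positive on the support of $\mu'$, and~\eqref{eq:dv} and~\eqref{eq:phi} give
\[
\mathrm{KL}(\mu'\|\mu)\ge\lambda\,\E\left[\left.\log_m\frac{p_{W'}(X)}{p_W(X)}\,\right|\,V_{t'}=v'\right]-\log_m\Lambda_v.
\]
Now average over $(v,v')$. Since $V_{t'}$ determines $V_t$, the result is
\[
H(X\mid V_t)-H(X\mid V_{t'})\ge\lambda(x_t-x_{t'})-\E\log_m\Lambda_{V_t}.
\]
The parts at level $t$ are disjoint and $\Pr[V_t=v]=|P_v\cap P^\dagger|/|P^\dagger|$, so
\[
\E\,\frac{|P_{V_t}|}{|P_{V_t}\cap P^\dagger|}\le\frac{|P^*|}{|P^\dagger|}\le\frac1\kappa.
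\]
Jensen's inequality and~\eqref{eq:large} now give $\E\log_m\Lambda_{V_t}\le\lambda(g_{\bar t}-g_s)+3\eta$.
\end{proof}

The penalty $g_{\bar t}-g_s$ vanishes when $t'\ge s$. We therefore apply the lemma in a few long steps before level $s$, and in single steps after it. For a positive multiple $\tau\le1$ of $1/T$, write $g(\tau)=g_{T\tau}$.

\begin{lemma}\label{lem:tradeoff}
Let $l\ge1$, and let $0=\tau_0<\tau_1<\dots<\tau_l\le\beta\le1$ be multiples of $1/T$. Define
\[
L(\lambda)=\begin{cases}
(1-\tau_h)\lambda&\text{if }\tau_h<\lambda\le\tau_{h+1}\text{ for some }0\le h<l,\\
\max\{(1-\beta)\lambda,\ \beta(1-\lambda)\}&\text{if }\lambda>\tau_l.
\end{cases}
\]
Then
\begin{equation}\label{eq:tradeoff}
\alpha\le\sum_{t=1}^T\nu_tL(\lambda_t)
+\sum_{h=1}^{l-1}\tau_h\bigl(g(\tau_h)-g(\tau_l)\bigr)-(1-\beta)g(\tau_l)+\frac5T.
\end{equation}
\end{lemma}
\begin{proof}
Put $t_h=T\tau_h$, and define $X$ using $s=t_l$. Since $X\in\Gamma(P^*)$, equation~\eqref{eq:theta} gives
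\[
z_0-\alpha=\log_m|\Gamma(P^*)|-\log_m\theta\ge H(X\mid V_{t_1})-\log_m\theta.
\]
Also, $V_T$ determines $\mathbf j$, so $H(X\mid V_T)-\log_m\theta\ge g_s-\eta$. Apply Lemma~\ref{lem:step} to consecutive terms of the sequence $t_1,\dots,t_l,s+1,\dots,T$. There are at most $T-1$ steps, and thus
\begin{equation}\label{eq:chain}
z_0-\alpha\ge g_s+\sum_{h=1}^{l-1}\tau_h(x_{t_h}-x_{t_{h+1}}-g_{t_{h+1}}+g_s)
+\sum_{t=s}^{T-1}\lambda_t(x_t-x_{t+1})-\frac3T.
\end{equation}
We sum the last series by parts, using $x_T=0$. We then use~\eqref{eq:after} for $t\le T\beta$ and $x_t\ge0$ for $t>T\beta$:
\begin{align*}
\sum_{t=s}^{T-1}\lambda_t(x_t-x_{t+1})=\lambda_sx_s+\frac1T\sum_{t=s+1}^Tx_t
&\ge\beta x_s-\sum_{t=s+1}^{T\beta}\frac{T\beta-t+1}{T}\,\nu_t\\
&\ge\beta x_s-\sum_{t>s}(\beta-\lambda_t)_+\nu_t-\frac1T.
\end{align*}
After this substitution in~\eqref{eq:chain}, the coefficient of $x_{t_h}$ is $\tau_h-\tau_{h-1}$ for $1\le h<l$, and that of $x_s$ is $\beta-\tau_{l-1}$. All these coefficients are nonnegative. By~\eqref{eq:before}, we may therefore replace each $x_{t_h}$ by $z_{t_h}-g_{t_h}$. Rearranging gives
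\begin{align*}
\alpha\le{}&\sum_{h=0}^{l-1}(1-\tau_h)(z_{t_h}-z_{t_{h+1}})+(1-\beta)(z_s-z_T)+\sum_{t>s}(\beta-\lambda_t)_+\nu_t\\
&+\sum_{h=1}^{l-1}\tau_h(g_{t_h}-g_s)-(1-\beta)g_s+\frac4T.
\end{align*}
Bound each difference $z_{t-1}-z_t$ by~\eqref{eq:nu}, at a total additional error of at most $T\eta=1/T$. The lemma follows, since $(1-\beta)\lambda+(\beta-\lambda)_+=\max\{(1-\beta)\lambda,\beta(1-\lambda)\}$.
\end{proof}

The numbers $\nu_t$ and $g_t$ were defined before $s$ was chosen. We may therefore average different instances of~\eqref{eq:tradeoff}.

\section{Bounding the Distortion}\label{sec:dist}
We choose $T$ and $\alpha$ so that the conclusion of Lemma~\ref{lem:tradeoff} cannot hold. We begin with small sets, where one instance of~\eqref{eq:tradeoff} suffices. In the next two lemmas, $\theta$ is given by~\eqref{eq:theta} and $m$ satisfies~\eqref{eq:large}.

\begin{lemma}\label{lem:small}
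Let $\eps\in(0,1]$, $q=\lceil1/\eps\rceil$, $T=100q$ and $\alpha=\frac14+0.9\eps+\frac1\eps\log_mr$. Then at least half of the leaves are finished.
\end{lemma}
\begin{proof}
Suppose not. Apply Lemma~\ref{lem:tradeoff} with $l=q$, $\tau_h=h/q$ and $\beta=1$. For all $\lambda\in(0,1]$,
\[
L(\lambda)\le\lambda\left(1-\lambda+\frac1q\right)\le\frac{(1+\eps)^2}4\le\frac14+\frac{3\eps}4.
\]
By (c), we have $\rho_t<m^\eta r$ for every $t$. Also by (c), an unfinished leaf has at least one and at most $\rho_T$ unpaid elements, so $\rho_T\ge1$. Hence $g_t-g_T\le\log_mr+\eta$. Since $\sum_{h<q}\tau_h=(q-1)/2\le1/(2\eps)$, we get
\[
\alpha\le\frac14+\frac{3\eps}4+\frac{\log_mr+\eta}{2\eps}+\frac5T
\le\frac14+0.81\eps+\frac{\log_mr}{2\eps}.
\]
This contradicts the choice of $\alpha$.
\end{proof}

In general instances the numbers $g_t$ can be far apart. We eliminate them by averaging five instances of~\eqref{eq:tradeoff}.

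\begin{lemma}\label{lem:general}
Let $T=10^6$ and $\alpha=0.2949$. Then at least half of the leaves are finished.
\end{lemma}
\begin{proof}
Suppose not. For $l=1,\dots,5$, apply Lemma~\ref{lem:tradeoff} with $\tau_1,\dots,\tau_l$ and $\beta=\beta_l$ from the following table, and call the resulting function $L_l$. Add the five inequalities with the weights $\pi_l$, which sum to $1$. Here $\sigma_l=\sum_{h>l}\pi_h$.
\[
\begin{array}{c|cccc|cc}
l&\tau_l&\beta_l&\pi_l&\sigma_l&\tau_l\sigma_l&\pi_l\bigl(1-\beta_l+\sum_{h<l}\tau_h\bigr)\\ \hline
1&0.292&0.50&0.37&0.63&0.18396&0.18500\\
2&0.420&0.65&0.25&0.38&0.15960&0.16050\\
3&0.540&0.86&0.15&0.23&0.12420&0.12780\\
4&0.660&1&0.08&0.15&0.09900&0.10016\\
5&0.750&1&0.15&0&0&0.28680
\end{array}
\]
In the sum, the coefficient of $g(\tau_l)$ is the next-to-last entry of row $l$ minus the last entry. It is negative in every row, and $g(\tau_l)\ge0$. With $\bar L=\sum_l\pi_lL_l$, it follows from~\eqref{eq:nu} that
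\begin{equation}\label{eq:final}
\alpha\le\sup_{0<\lambda\le1}\bar L(\lambda)+\frac5T.
\end{equation}

On $(0,\tau_1]$ we have $\bar L(\lambda)=\lambda\le0.292$. Put $\tau_6=1$. For $1\le l\le5$, the function $\bar L$ agrees on $(\tau_l,\tau_{l+1}]$ with
\[
\Phi_l(\lambda)=\sigma_l(1-\tau_l)\lambda+\sum_{h=1}^l\pi_h\max\{(1-\beta_h)\lambda,\ \beta_h(1-\lambda)\}.
\]
Each $\Phi_l$ is convex, so it suffices to evaluate it at the endpoints of its interval. The exact values are as follows.
\[
\begin{array}{c|lllll}
l&1&2&3&4&5\\ \hline
\Phi_l(\tau_l)&0.26122368&0.294118&0.291122&0.28457&0.294125\\
\Phi_l(\tau_{l+1})&0.2946368&0.293666&0.293538&0.294875&0.2935
\end{array}
\]
Thus~\eqref{eq:final} gives $\alpha\le0.294875+0.000005<0.2949$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $T$ and $\alpha$ from Lemma~\ref{lem:general} for part (i), and from Lemma~\ref{lem:small} for part (ii). Section~\ref{sec:alg} constructs $\cT$ in polynomial time. We show that it has distortion $O(m^\alpha\log m)$, which implies both parts.

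Each $\Gamma(j)$ belongs to $\cQ_1$, by~\eqref{op:buy} with $Q=\emptyset$, $W=\{j\}$ and $a=1$. So $\cT$ always has distortion $m$. This handles the finitely many values of $m$ for which~\eqref{eq:large} fails.

For the remaining $m$, let $P\subseteq J$, and let $P^*$ be the set of its members not yet served, initially $P$. If $\Gamma(P^*)=\emptyset$, the root serves all of $P^*$. Otherwise, apply Lemma~\ref{lem:hier} to $P^*$ with $\theta$ as in~\eqref{eq:theta}. At least half of the leaves are finished. By Claim~\ref{clm:progress}, a subtree of cost at most
\[
TK\theta|P^*|=TKm^\alpha|\Gamma(P^*)|\le TKm^\alpha|\Gamma(P)|
\]
serves at least a $2^{-T-1}$ fraction of $P^*$. After $O(\log m)$ repetitions, all of $P$ is served. These subtrees all contain the root, so their union is a subtree, of cost $O(m^\alpha\log m)\,|\Gamma(P)|$.
\end{proof}

\begin{remark}
The loss relative to $1/4$ comes from the term $g_{\bar t}-g_s$ in Lemma~\ref{lem:step}. It appears because the elements still unpaid at level $s$ may be a polynomially small fraction of those unpaid at an earlier level. Without this term, the proof of Lemma~\ref{lem:small} would give the exponent $1/4+\eps$ for all instances. We do not know whether the trees constructed here attain that exponent.
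\end{remark}

\end{document}
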